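# Non-linear comoving curvature perturbation in Jordan and Einstein frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $F(\phi)R$ gravity, the curvature perturbation $\mathcal R$ on slices comoving with the effective fluid depends on the conformal frame. This dependence is known at linear order. We determine it beyond linear order and without slow roll. In the Jordan frame, a second-order obstruction generally rules out slices of zero momentum density. Requiring only the scalar part of the momentum to vanish, we relate $\mathcal R$ exactly to its Einstein frame counterpart $\hat{\mathcal R}$. The two agree if and only if the inflaton velocity is constant on the uniform-field slice. When the velocity is nearly constant, we compute their difference with an error bound that allows curvature perturbations of any amplitude and is uniform at long wavelengths. We also give the second-order relation on all scales and a fully non-linear relation for non-attractor phases. Deep in ultra-slow roll, for any non-zero coupling, the growing modes obey $e^{3\mathcal R}-1=(e^{3\hat{\mathcal R}}-1)/4$.

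**Keywords:** Modified gravity, inflation, conformal frames, comoving slicing, non-linear perturbations

## 1 Introduction

Many successful models of inflation contain a scalar field coupled non-minimally to gravity, or can be written in that form [1, 2]. They can be studied in the Jordan frame or in the Einstein frame, so one needs to know how the perturbations in the two frames are related. On uniform-field slices the answer is simple: the curvature perturbation is the same in both, at linear order [3] and at all higher orders [4, 5].

The Jordan frame equations can also be read as Einstein's equations with a conserved effective fluid as their source. This fluid is imperfect [6, 7], and it does not move with the scalar field. Terente Díaz and Karčiauskas [8] studied the curvature perturbation $\mathcal R$ on the slices that comove with it. At linear order they found

$$
\mathcal R=\hat{\mathcal R}+\frac{\omega}{1+\theta_1}\frac{\dot{\hat{\mathcal R}}}{H},\qquad \omega=\frac{\theta_1}{\epsilon_1},\tag{1}
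$$

where $\epsilon_1=-\dot H/H^2$ and $\theta_1=\dot F/(2HF)$. They deduced that $\mathcal R\simeq(1-\omega k^2/\hat{\mathcal H}^2)\hat{\mathcal R}$ on superhorizon scales during slow roll, where $\hat{\mathcal H}$ is the conformal Hubble rate.

Linear relations of the form (1) hold throughout Horndeski theory [9, 10], and Ref. [10] uses them to compare the two perturbations outside slow roll. Beyond linear order, the uniform-density curvature perturbations of multi-field models have been compared to second order with the slow-roll $\delta N$ formalism [11]. To our knowledge, no non-linear counterpart of Eq. (1) has been given. One is needed when perturbations are large, as in the non-attractor phases that can produce primordial black holes.

In this work we provide it. Our main results are the exact relation (24), a necessary and sufficient condition for conformal invariance, and the non-linear estimate (28). From them we obtain the second-order relation (31) on all scales and the non-perturbative relations (33), (37) and (39) on large scales. Before that we have to settle what a comoving slice is. It was noted in Ref. [12] that the energy frame of a braided scalar is generically vortical. We compute the corresponding obstruction in $F(\phi)R$ gravity and exhibit exact solutions on which it is non-zero.

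Units are such that $8\pi G=c=1$, and the signature is $(-,+,+,+)$. Carets mark Einstein frame quantities, and overdots are derivatives with respect to Jordan frame proper time.

## 2 Conformal frames and non-linear perturbations

This section collects the equations used later. All of them are exact.

### 2.1 The conformal transformation

The Jordan frame action is

$$
S=\int \mathrm d^4x\sqrt{-g}\left[\tfrac12F(\phi)R-\tfrac12(\partial\phi)^2-V(\phi)\right],\qquad F>0 .\tag{2}
$$

The metric $\hat g_{\mu\nu}=Fg_{\mu\nu}$ obeys Einstein's equations with a canonical field $\varphi$ and potential $U=V/F^2$, where $(\mathrm d\varphi/\mathrm d\phi)^2=1/F+3F_{,\phi}^2/(2F^2)$. We denote $\partial/\partial\varphi$ by a prime and describe the coupling by

$$
\beta(\varphi)\equiv\tfrac12(\ln F)' .\tag{3}
$$

Metric $f(R)$ gravity corresponds to $\beta^2=1/6$ and is covered by what follows.

Let $\doteq$ mean equality up to a multiple of the metric. With $f=\frac12\ln F$, the Ricci tensors are related by $R_{\mu\nu}\doteq\hat R_{\mu\nu}+2\hat\nabla_\mu\hat\nabla_\nu f+2\partial_\mu f\partial_\nu f$. Since $\hat R_{\mu\nu}\doteq\partial_\mu\varphi\,\partial_\nu\varphi$, the effective energy-momentum tensor $\tilde T_{\mu\nu}\equiv G_{\mu\nu}$ of the Jordan frame satisfies

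$$
\tilde T_{\mu\nu}\doteq(1+2\beta'+2\beta^2)\,\partial_\mu\varphi\,\partial_\nu\varphi+2\beta\,\hat\nabla_\mu\hat\nabla_\nu\varphi .\tag{4}
$$

### 2.2 Uniform-field slices

We consider smooth solutions on which $\nabla\varphi$ is timelike, and choose the sign of $\varphi$ so that it increases to the future. Space is a torus of unit coordinate size, and $\langle\cdot\rangle$ is the coordinate average. We use $\varphi$ as time and thread the slices along their normals, a choice common to both frames:

$$
\mathrm d\hat s^2=-\Pi^{-2}\mathrm d\varphi^2+\hat h_{ij}\,\mathrm dx^i\mathrm dx^j .\tag{5}
$$

Here $\Pi(\varphi,x)>0$ is the velocity of the field in Einstein frame proper time, and $\hat n=\Pi\,\partial_\varphi$ is the unit normal. Spatial indices are moved with $\hat h_{ij}$, whose connection is $\hat D$. The extrinsic curvature $\hat K_{ij}=\frac12\Pi\hat h_{ij}'$ is split as $\hat K^i{}_j=\hat H\delta^i_j+\hat\sigma^i{}_j$, with $\hat\sigma$ traceless.

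The Klein–Gordon equation, the two constraints and the Raychaudhuri equation read [13]

$$
\Pi'=-3\hat H-U'/\Pi ,\tag{6}
$$

$$
6\hat H^2=\Pi^2+2U+\hat\sigma_{ij}\hat\sigma^{ij}-{}^{(3)}\hat R ,\tag{7}
$$

$$
2\partial_i\hat H=\hat D_j\hat\sigma^j{}_i ,\tag{8}
$$

$$
3\Pi\hat H'=-3\hat H^2-\hat\sigma_{ij}\hat\sigma^{ij}-\Pi^2+U+\Pi\hat D^2\Pi^{-1}.\tag{9}
$$

The Jordan frame spatial metric is $h_{ij}=\hat h_{ij}/F$. Its volume element grows at the rate

$$
\Lambda\equiv\tfrac13\big(\ln\sqrt h\big)'=\hat H/\Pi-\beta .\tag{10}
$$

### 2.3 The effective fluid

We have $\partial_\mu\varphi=-\Pi\hat n_\mu$ and $\hat\nabla_\mu\hat n_\nu=\hat K_{\mu\nu}+\hat n_\mu\hat D_\nu\ln\Pi$. Inserting these in Eq. (4) gives the imperfect fluid of Refs. [6, 7] in Einstein frame variables:

$$
\tilde T_{\mu\nu}\doteq W\hat n_\mu\hat n_\nu-4\beta\,\hat n_{(\mu}\hat D_{\nu)}\Pi-2\beta\Pi\,\hat\sigma_{\mu\nu},\tag{11}
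$$

$$
\begin{aligned}
W&=(1+2\beta'+2\beta^2)\Pi^2+2\beta\Pi(\Pi'-\hat H)\\
&=(1+2\beta'+2\beta^2)\Pi^2-2\beta(4\hat H\Pi+U').
\end{aligned}\tag{12}
$$

The second form uses Eq. (6). On a flat Friedmann–Lemaître–Robertson–Walker (FLRW) background, $W=-2\dot H/F$. We assume $W\neq0$, which is the non-linear version of the condition $\epsilon_1\ne0$ needed in Eq. (1). We define

$$
\mu\equiv\frac{2\beta\Pi}{W},\qquad \omega\equiv\Lambda\mu\Pi .\tag{13}
$$

On the background $H=\sqrt F\,\Lambda\Pi$ and $\theta_1=\beta/\Lambda$, so $\omega$ reduces to $\theta_1/\epsilon_1$. By Eq. (12), $\mu$ is a function of $(\varphi,\Pi,\hat H)$ alone, and

$$
\partial\mu/\partial\hat H=4\mu^2 .\tag{14}
$$

### 2.4 Changes of slicing

Consider a spacelike slice $\varphi=T(x)$, and set $p_i=\partial_iT/\Pi$ and $\gamma=(1-p_ip^i)^{-1/2}$. Its tangent vectors, Jordan frame unit normal and induced Jordan metric are

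$$
e_i=\partial_i+p_i\hat n,\qquad m=\sqrt F\,\gamma\,(\hat n+p^j\partial_j),\qquad h^T_{ij}=F^{-1}(\hat h_{ij}-p_ip_j).\tag{15}
$$

The momentum density on the slice is $q_i=-\tilde T_{\mu\nu}m^\mu e_i^\nu$. Multiples of the metric do not contribute to it, so Eq. (11) gives $q_i=-\sqrt F\,\gamma J_i$ with

$$
J_i=\frac W\Pi\Big[\partial_iT-\mu\,\hat\sigma_i{}^j\partial_jT+\mu\,\partial_i\Pi+\mu\,(p^j\partial_j\Pi)\,p_i\Big].\tag{16}
$$

The derivatives of $\Pi$ are taken at fixed $\varphi$, and everything is then evaluated at $\varphi=T(x)$.

## 3 The comoving curvature perturbation

### 3.1 Slices of vanishing momentum

At linear order a slice is called comoving if $q_i=0$. This says that its normal is a timelike eigenvector of $\tilde T^\mu{}_\nu$.

Near an FLRW solution with $W\neq0$, the tensor (11) has a simple eigenvalue close to $-W$, with a timelike eigenvector. All other eigenvectors are orthogonal to this one and hence spacelike. Therefore $J_i=0$ has exactly one spacelike solution $\partial_iT=-b_i(T,x)$. From Eq. (16),

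$$
b_i=\mu\,\partial_i\Pi+\mu^2\hat\sigma_i{}^j\partial_j\Pi+O(3),\tag{17}
$$

where $O(3)$ denotes terms of third order in the departure from FLRW.

Symmetry of $\partial_i\partial_jT$ requires $C_{ij}\equiv\partial_{[i}b_{j]}-b_{[i}b'_{j]}$ to vanish on the slice. Using Eq. (14) in the first term and Eq. (6) in the second, we find to second order

$$
\partial_{[i}b_{j]}=4\mu^2\partial_{[i}\hat H\,\partial_{j]}\Pi+\mu^2\partial_{[i}\big(\hat\sigma_{j]}{}^k\partial_k\Pi\big),\qquad b_{[i}b'_{j]}=3\mu^2\partial_{[i}\hat H\,\partial_{j]}\Pi .
$$

Their difference is

$$
C_{ij}=\mu^2\,\partial_{[i}\big(\delta\hat K_{j]}{}^k\,\partial_k\Pi\big)+O(3).\tag{18}
$$

For scalar perturbations, Eq. (8) implies $\delta\hat K^i{}_j=\partial_i\partial_j\chi$ for some function $\chi$, up to a homogeneous term. Then $C_{ij}$ is proportional to the commutator of the Hessians of $\chi$ and $\delta\Pi$.

This commutator is non-zero on actual solutions. Take a background with values $\hat H_0>0$ and $\Pi_0$ at $\varphi=\varphi_0$, where $\beta\neq0$ and $W\neq0$. On that slice prescribe

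$$
\begin{gathered}
\hat h_{ij}=\hat a^2\delta_{ij},\qquad \hat K^i{}_j=\hat H_0\delta^i_j+\kappa\,\partial_i\partial_j\chi,\\
\Pi^2=\Pi_0^2+4\kappa\hat H_0\nabla^2\chi+\kappa^2\big[(\nabla^2\chi)^2-\partial_i\partial_j\chi\,\partial_i\partial_j\chi\big].
\end{gathered}\tag{19}
$$

These data solve Eqs. (7) and (8) exactly. For small $\kappa$ they therefore generate a solution of the field equations, by the local existence theorem for the Einstein–scalar system [14]. With $\chi=\cos(\mathbf k\cdot\mathbf x)+\cos(\mathbf l\cdot\mathbf x)$, Eq. (18) gives at $\mathbf x=0$

$$
C_{ij}=\frac{2\mu^2\hat H_0}{\Pi_0}\,\kappa^2\,(\mathbf k\cdot\mathbf l)(l^2-k^2)\,k_{[i}l_{j]}+O(\kappa^3).\tag{20}
$$

For $\mathbf k=2\pi(1,0,0)$ and $\mathbf l=2\pi(1,1,0)$ this is non-zero for all small $\kappa\ne0$. It stays non-zero under small smooth changes of the data.

Thus *arbitrarily close to any such background there is an open set of exact solutions, each containing a region that no slice with $q_i=0$ can cross.* The linear definition cannot be carried over literally.

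### 3.2 $\mathcal R$ in Jordan and Einstein frames

In higher-order perturbation theory the comoving gauge is fixed by removing only the scalar part of the velocity [15, 16]. Accordingly, we call a slice *comoving* if the divergence of $q_i$ in the induced metric vanishes. This includes every slice with $q_i=0$, and it agrees with Ref. [8] for linear scalar perturbations.

From Eq. (15), $\sqrt{h^T}=F^{-3/2}\gamma^{-1}\sqrt{\hat h}$, and the inverse induced metric is $F(\hat h^{ij}+\gamma^2p^ip^j)$. The powers of $F$ cancel in the divergence, and the condition becomes

$$
\mathcal E[T]\equiv\partial_i\Big[\sqrt{\hat h}\,\big(\hat h^{ij}+\gamma^2p^ip^j\big)J_j\Big]=0,\tag{21}
$$

where the outer derivative acts also through $T(x)$. We label a comoving slice by $\varphi_0=\langle T\rangle$.

The same definition in the Einstein frame is obtained by setting $\beta=0$, so that $J_i=\Pi^2p_i$. Multiplying Eq. (21) by $T$ and integrating then gives

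$$
\int\mathrm d^3x\sqrt{\hat h}\;\Pi^3\gamma^2p_ip^i=0 .\tag{22}
$$

Hence the Einstein frame comoving slices are exactly the uniform-field slices.

Following Refs. [5, 17], we define the non-linear curvature perturbation by the volume element, with the sign convention of Ref. [8]:

$$
\sqrt{h^T}=a^3e^{-3\mathcal R},\qquad \sqrt{\hat h}\,\Big|_{\varphi_0}=\hat a^3e^{-3\hat{\mathcal R}},\qquad \hat a=\sqrt{F(\varphi_0)}\,a .\tag{23}
$$

If the linear spatial metric is $a^2[(1-2\psi)\delta_{ij}+2\partial_i\partial_jE]$, this definition gives $\psi-\nabla^2E/3$. At that order $E$ is the same on both slices and drops out of $\mathcal R-\hat{\mathcal R}$.

Dividing the two volume elements and using Eq. (10), we obtain

$$
\boxed{\;\mathcal R-\hat{\mathcal R}=-\int_{\varphi_0}^{T(x)}\Lambda(\varphi,x)\,\mathrm d\varphi-\frac16\ln\big(1-p_ip^i\big)\;}\tag{24}
$$

Equations (21) and (24) hold on all scales and at any amplitude.

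To solve Eq. (21) we use the implicit function theorem. The argument is standard, but we give it because we need uniform constants. Fix $0<\alpha<1$, and let $\|\cdot\|_{n,\alpha}$ be the Hölder norms on the torus.

Write $\mathcal E[T]=\partial_i\Phi^i(x,T,\partial T)$, and let $T_0$ be a trial slice bounded in $C^4$. Suppose that $\Phi^i$ is bounded in $C^5$ on a neighbourhood of fixed size of $(x,T_0,\partial T_0)$. The linearisation at $T_0$ has the form

$$
Lw=\partial_i\big(A^{ij}\partial_jw+B^iw\big).
$$

Suppose that the symmetric part of $A^{ij}$ is uniformly definite. Changing the overall sign if necessary, we take it to be positive.

The adjoint of $L$ has no zeroth-order term, so by the strong maximum principle its kernel consists of the constants. Since $L$ has index zero [18], its range is the space of functions of zero mean and its kernel is one-dimensional.

Now let $Lw=0$. Applying $L$ to $(w^2+c^2)^{1/2}$ and letting $c\to0$ gives $L|w|\ge0$ as a distribution. Its integral vanishes, so $L|w|=0$ and therefore $|w|=\pm w$. A non-zero element of the kernel thus has non-zero mean.

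It follows that $L$ is an isomorphism from the zero-mean functions in $C^{2,\alpha}$ to those in $C^{0,\alpha}$. The norm of $L^{-1}$ depends only on the assumed bounds, because the admissible coefficients lie in a compact subset of $C^{1,\alpha}$ on which $L$ is invertible.

The map $T\mapsto T-L^{-1}\mathcal E[T]$ is then a contraction on a ball of fixed radius about $T_0$, within the functions of mean $\langle T_0\rangle$. If $\|\mathcal E[T_0]\|_{0,\alpha}$ is below a fixed threshold, it maps this ball to itself, and the ball contains exactly one comoving slice $T$. For every $T_1$ in the ball,

$$
\|T-T_1\|_{2,\alpha}\le C\,\|\mathcal E[T_1]\|_{0,\alpha}.\tag{25}
$$

### 3.3 The conformal equivalence of $\mathcal R$

We first ask when the two perturbations are exactly equal. Assume $\beta(\varphi_0)\neq0$, and let the Jordan frame expand between the two slices, $\Lambda\ge\Lambda_{\min}>0$.

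At the maximum and minimum of $T$ we have $p_i=0$, and $T_{\min}\le\varphi_0\le T_{\max}$. Evaluating Eq. (24) at these two points gives

$$
\max(\mathcal R-\hat{\mathcal R})-\min(\mathcal R-\hat{\mathcal R})\ \ge\ \Lambda_{\min}\,(T_{\max}-T_{\min}).\tag{26}
$$

If $\mathcal R-\hat{\mathcal R}$ is spatially constant, then $T\equiv\varphi_0$. Equation (21) reduces to $\hat D^2\Pi=0$, so $\Pi$ is constant on the slice. Conversely, if $\Pi$ is constant there, then $T\equiv\varphi_0$ is comoving and $\mathcal R=\hat{\mathcal R}$.

Hence *there is a comoving slice with $\mathcal R=\hat{\mathcal R}$, even up to a constant, if and only if the inflaton velocity is constant on the slice $\varphi=\varphi_0$.*

If this holds over an interval of $\varphi$, Eqs. (6), (9) and (7) show in turn that $\hat H$, $\hat\sigma_{ij}\hat\sigma^{ij}$ and ${}^{(3)}\hat R$ are spatially constant. Exact invariance over any period therefore requires the spatial Ricci scalar to have no inhomogeneity at all.

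We now quantify approximate invariance. Write $\hat h_{ij}=\varepsilon^{-2}\tilde h_{ij}$, where $\varepsilon^{-1}$ is the physical size of the torus. Let $M$ be any number such that:

- $\varepsilon\le M$;
- on the slab $|\varphi-\varphi_0|\le1/M$, the quantities $\tilde h_{ij}$, $(\tilde h^{-1})^{ij}$, $\Pi^{\pm1}$, $W^{-1}$, $\hat K^i{}_j$, $\beta$ and $U$ are bounded by $M$, together with their derivatives up to order six.

Assume also that the eigenvalues of $\mu\hat\sigma^i{}_j$ lie in $[-\frac12,\frac12]$ at $\varphi_0$. On the slice $\varphi_0$ define

$$
y\equiv\ln\Pi-\langle\ln\Pi\rangle,\qquad \delta_1\equiv\|y\|_{2,\alpha},\qquad \delta_2\equiv\|\hat\sigma^i{}_j\|_{2,\alpha}.\tag{27}
$$

In the rest of this subsection all constants depend only on $M$ and $\alpha$.

After multiplication by $\varepsilon$, the flux in Eq. (21) is a smooth function of $\varepsilon^2$ down to $\varepsilon=0$. At $T_0=\varphi_0$ its principal part is

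$$
A^{ij}=\sqrt{\tilde h}\,\frac W\Pi\,(\tilde h^{-1})^{ik}\big(\delta_k^j-\mu\hat\sigma_k{}^j\big),
$$

which is uniformly definite, and the residual is $O(\delta_1)$. So for $\delta_1$ below a threshold $\delta_*(M,\alpha)$, Sec. 3.2 gives a locally unique comoving slice with $\|T-\varphi_0\|_{2,\alpha}\le C\delta_1$.

Next take the improved trial slice $T_1=\varphi_0-\langle\mu\Pi\rangle y$. The connection of $\hat h_{ij}$ does not depend on $\varepsilon$, so Eq. (8) gives $\partial_i\hat H=O(\delta_2)$ in $C^{1,\alpha}$. By Eqs. (6) and (13), both $\partial_i\Pi'$ and $\mu\Pi-\langle\mu\Pi\rangle$ are then $O(\delta_1+\delta_2)$.

We estimate the bracket in Eq. (16) at $T_1$, in the $C^{1,\alpha}$ norm. The second term is $O(\delta_1\delta_2+\delta_1^2)$ and the fourth is $O(\delta_1^2)$. The first and third add up to

$$
\big(\mu\Pi-\langle\mu\Pi\rangle\big)\partial_iy+(T_1-\varphi_0)\,(\mu\,\partial_i\Pi)'+O(\delta_1^2)=O(\delta_1^2+\delta_1\delta_2),
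$$

where the coefficients are evaluated at $\varphi_0$. Equation (25) now gives $\|T-T_1\|_{2,\alpha}\le C\delta_1(\delta_1+\delta_2)$.

Finally, the right-hand side of Eq. (24) is $-\Lambda(T-\varphi_0)+O(\delta_1^2)$. Replacing $T$ by $T_1$, and $\Lambda\langle\mu\Pi\rangle$ by $\omega$, changes it by $O(\delta_1^2+\delta_1\delta_2)$. We conclude that *every solution satisfying the above bounds with $\delta_1\le\delta_*$ has a comoving slice on which*

$$
\boxed{\;\big\|\mathcal R-\hat{\mathcal R}-\omega\,y\big\|_{1,\alpha}\le C\,\delta_1(\delta_1+\delta_2)\;}\tag{28}
$$

Neither slow roll nor smallness of $\hat{\mathcal R}$ has been assumed, and $C$ stays bounded as $\varepsilon\to0$.

At linear order $-y$ is the lapse perturbation on uniform-field slices. The momentum constraint then gives $y=\dot\psi/[H(1+\theta_1)]$, and Eq. (28) reduces to Eq. (1).

### 3.4 The second-order relation

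We now compute the leading correction to Eq. (1) on all scales. Choose the background so that $\delta\Pi$ has zero mean at $\varphi_0$. Below, $\delta\Pi$ and $\delta\hat K^i{}_j$ are the full departures from the background on that slice, and all coefficients are background values. Tensor perturbations are included.

By Eqs. (16) and (17), $J_i=(W/\Pi)(\delta_i^j-\mu\hat\sigma_i{}^j)(\partial_jT+b_j)+O(3)$. At first order Eq. (21) gives $\xi\equiv T-\varphi_0=-\mu\,\delta\Pi$, so $\partial_jT+b_j$ is of second order. Its prefactors can therefore be evaluated on the background, and

$$
\partial_i\big[\partial_i\xi+b_i(\varphi_0+\xi,x)\big]=O(3).
$$

For the same reason, inserting a smooth positive weight in the definition (21) would not affect the result at this order.

Expand $b_i$ in $\xi$ and use Eq. (14) together with $\delta\Pi'=-3\delta\hat H+U'\delta\Pi/\Pi^2$. This gives

$$
b_i(\varphi_0+\xi,x)=\partial_i\Big[\mu\,\delta\Pi+\tfrac12c\,\delta\Pi^2+3\mu^2\delta\Pi\,\delta\hat H\Big]+\mu^2\,\delta\hat K_i{}^j\partial_j\delta\Pi+O(3),\tag{29}
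$$

where $\delta\Pi^2\equiv(\delta\Pi)^2$ and

$$
c\equiv\frac{\partial\mu}{\partial\Pi}-\mu\frac{\mathrm d\mu}{\mathrm d\varphi}-\frac{\mu^2U'}{\Pi^2}.\tag{30}
$$

Here $\mathrm d/\mathrm d\varphi$ is the total derivative along the background. The curl of the last term in Eq. (29) is the obstruction (18), while its divergence shifts the slice. Solving for $\xi$ and expanding Eq. (24), we arrive at

$$
\begin{aligned}
\mathcal R-\hat{\mathcal R}={}&\omega\frac{\delta\Pi}{\Pi}
+\left(\frac{\Lambda c}{2}-\frac{\mu^2}{2}\frac{\mathrm d\Lambda}{\mathrm d\varphi}-\frac{\mu\hat H}{\Pi^2}\right)\delta\Pi^2
+\left(3\Lambda\mu^2+\frac\mu\Pi\right)\delta\Pi\,\delta\hat H\\
&+\Lambda\mu^2\,\nabla^{-2}\partial_i\big(\delta\hat K_i{}^j\partial_j\delta\Pi\big)
+\frac{\mu^2\,\partial_i\delta\Pi\,\partial_i\delta\Pi}{6\hat a^2\Pi^2}+O(3),
\end{aligned}\tag{31}
$$

up to a spatial constant of second order. The size of the remainder follows from Eq. (25), with the second-order slice as $T_1$. Terms of both types allowed by Eq. (28) are present, and the relation is no longer local.

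### 3.5 Conformal invariance in attractor models

The usual gradient expansion [17, 19, 20] describes families of solutions on which $\Pi$ and $\hat K^i{}_j$ differ from their FLRW values by $O(\varepsilon^2)$, while the spatial metric is arbitrary. We assume this, with the bounds of Sec. 3.3 holding uniformly in $\varepsilon$. Then $\delta_1$ and $\delta_2$ are $O(\varepsilon^2)$, and Eq. (28) gives $\mathcal R-\hat{\mathcal R}=\omega y+O(\varepsilon^4)$.

At leading order $\hat h_{ij}/\hat a^2$ is time independent. Call its Ricci scalar $R_0(x)$. Up to $O(\varepsilon^4)$, Eqs. (6) and (7) give

$$
\delta\Pi'=\left(\frac{U'}{\Pi^2}-\frac{\Pi}{2\hat H}\right)\delta\Pi+\frac{R_0}{4\hat a^2\hat H}.
$$

Introduce the conformal time $\eta$, with $\partial_\eta=\hat a\Pi\,\partial_\varphi$, and set $\hat{\mathcal H}=\hat a\hat H$ and $\hat z=\hat a\Pi/\hat H$. Using the background equations (6) and $\hat H'=-\Pi/2$, and subtracting the mean, we obtain

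$$
\partial_\eta\big(\hat{\mathcal H}\hat z^2y\big)=\tfrac14\hat z^2\big(R_0-\langle R_0\rangle\big).\tag{32}
$$

This is the known next-to-leading-order evolution in the Einstein frame [19, 20]. Integrating from a time $\eta_*$ and combining with Eq. (28) yields

$$
\mathcal R-\hat{\mathcal R}=\frac{\omega}{\hat{\mathcal H}\hat z^2}\left[\big(\hat{\mathcal H}\hat z^2y\big)_*+\frac{R_0-\langle R_0\rangle}{4}\int_{\eta_*}^{\eta}\hat z^2\,\mathrm d\eta\right]+O(\varepsilon^4).\tag{33}
$$

This holds to all orders in the amplitude of $\hat{\mathcal R}$, on any background with $\dot H\neq0$.

During slow roll the first term decays as $\hat a^{-3}$, and the integral approaches $\hat z^2/\hat{\mathcal H}$. For a conformally flat spatial metric, and dropping the homogeneous term, we find

$$
\mathcal R\simeq\hat{\mathcal R}+\frac{\omega}{\hat{\mathcal H}^2}\,e^{2\hat{\mathcal R}}\left[\nabla^2\hat{\mathcal R}-\tfrac12(\nabla\hat{\mathcal R})^2\right].\tag{34}
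$$

The superhorizon result of Ref. [8] is the linearisation of this formula. At finite amplitude, the parameter that controls conformal invariance is $\omega$ times the inhomogeneous part of ${}^{(3)}\hat R/(4\hat H^2)$.

### 3.6 Non-attractor models

In a non-attractor phase $y$ can be of order one even at very long wavelengths, so Eq. (28) does not apply. Such phases are usually treated in the limit of small field velocity on a nearly de Sitter background [21, 22]. In that limit Eq. (21) can be solved at any amplitude. Set

$$
\varphi=\varphi_0+\lambda s,\qquad \Pi=\lambda\varpi,\qquad T=\varphi_0+\lambda S,
$$

and keep the function $\beta$ fixed, with $\beta_0\equiv\beta(\varphi_0)\neq0$. For a constant $\hat H_0>0$, let $S_0(x)$ be a function of zero mean that solves

$$
\varpi(S_0,x)-\hat H_0S_0=\text{const}.\tag{35}
$$

We make two assumptions on a neighbourhood of fixed width of the region between $s=0$ and $s=S_0$.

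- The quantities $\tilde h_{ij}$, its inverse, $\varpi^{\pm1}$, $\hat K^i{}_j$ and $(\partial_s\varpi-\hat H_0)^{-1}$ are uniformly bounded in $C^6$ as functions of $(s,x)$, and $S_0$ is uniformly bounded.
- The parameter $\nu\equiv\lambda+\varepsilon^2+\|\hat K^i{}_j-\hat H_0\delta^i_j\|_{C^2}$ is small.

The constraints do not restrict the profile of $\varpi$. Indeed, the data (19) with $\kappa=\lambda^2$ and $\Pi_0=O(\lambda)$ give any positive profile at leading order in $\lambda$.

With the first form of Eq. (12), Eq. (16) becomes

$$
\frac{J_i}{2\beta\lambda}=\left[\partial_s\varpi-\hat H+\lambda\,\frac{1+2\beta'+2\beta^2}{2\beta}\,\varpi\right]\partial_iS-\hat\sigma_i{}^j\partial_jS+\partial_i\varpi+(p^j\partial_j\varpi)\,p_i .\tag{36}
$$

The last term is $O(\varepsilon^2)$. Up to $O(\nu)$, the right-hand side is the total derivative $\partial_i[\varpi(S(x),x)-\hat H_0S(x)]$, which vanishes for $S=S_0$.

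After multiplying Eq. (21) by $\varepsilon/(2\beta_0\lambda)$, the residual at $S_0$ is therefore $O(\nu)$. The principal part is $\sqrt{\tilde h}\,(\tilde h^{-1})^{ij}(\partial_s\varpi-\hat H_0)+O(\nu)$, which is definite. By Sec. 3.2 there is an exact comoving slice $S=S_0+O(\nu)$, and Eq. (24) gives

$$
\boxed{\;\mathcal R-\hat{\mathcal R}=-\hat H_0\int_0^{S_0(x)}\frac{\mathrm ds}{\varpi(s,x)}+O(\nu)\;}\tag{37}
$$

*In this limit the Jordan frame comoving slices are the level sets of $\Pi-\hat H_0\varphi$, and $\mathcal R-\hat{\mathcal R}$ does not depend on the coupling function.* The coupling enters only the error, which contains a term of order $\lambda/|\beta_0|$. The limits of small velocity and of minimal coupling thus do not commute.

For ultra-slow roll, $U'=0$, the result is explicit. Let $X(x)=\Pi/\langle\Pi\rangle-1$ on the slice $\varphi_0$. It may take any value above $-1$. With $\varpi_0\equiv\langle\varpi(0,\cdot)\rangle$, Eqs. (6) and (35) give, up to $O(\nu)$,

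$$
\varpi=\varpi_0(1+X)-3\hat H_0s,\qquad S_0=\frac{\varpi_0X}{4\hat H_0}.
$$

Equation (6) also shows that $\Pi\sqrt{\hat h}$ is exactly conserved along each thread. Normalising $\hat a^3\langle\Pi\rangle$ to be constant, we get the first of the following relations, with $\mathcal R_c(x)$ independent of time. Equation (37) then gives the second:

$$
\hat{\mathcal R}=\mathcal R_c+\tfrac13\ln(1+X),\qquad \mathcal R=\mathcal R_c+\tfrac13\ln\big(1+\tfrac14X\big)+O(\nu).\tag{38}
$$

Eliminating $X$,

$$
e^{3(\mathcal R-\mathcal R_c)}-1=\tfrac14\Big[e^{3(\hat{\mathcal R}-\mathcal R_c)}-1\Big]+O(\nu).\tag{39}
$$

This result can be checked against the independent expansion of Sec. 3.4. In the present limit $\mu=-1/(4\hat H_0)$, $c=0$, $\Lambda=\hat H_0/\Pi$ and $\mathrm d\Lambda/\mathrm d\varphi=3\hat H_0^2/\Pi^2$. Equation (31) gives $\mathcal R-\hat{\mathcal R}=-\frac14X+\frac5{32}X^2$, in agreement with Eq. (38).

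### 3.7 Inflation observables

In the standard treatment of ultra-slow roll [21, 22], $X$ is a Gaussian field that grows as $\hat a^3$, and $\mathcal R_c$ becomes negligible. We adopt these assumptions and take $\nu\to0$.

In terms of $\zeta=-\mathcal R$, both expressions in Eq. (38) have the form

$$
\zeta=-\tfrac13\ln(1-3\zeta_g)=\zeta_g+\tfrac32\zeta_g^2+\dots,
$$

with $\zeta_g=-X/3$ in the Einstein frame and $\zeta_g=-X/12$ in the Jordan frame. At tree level, the power spectra and the local non-Gaussianity during this phase are therefore related by

$$
\mathcal P_{\mathcal R}=\tfrac1{16}\,\mathcal P_{\hat{\mathcal R}},\qquad f_{\rm NL}=\hat f_{\rm NL}=\tfrac52 .\tag{40}
$$

The Einstein frame value $5/2$ is that of Ref. [21], and the factor $1/16$ can also be read off from Eq. (1) with $\omega=-1/4$. The non-linear relation shows in addition that the whole logarithmic form survives the change of frame, with only the Gaussian amplitude rescaled.

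These differences reflect the choice of slice and do not make physical predictions frame dependent. If the universe later reaches an attractor on which the assumptions of Sec. 3.5 hold, Eq. (33) shows that $\mathcal R$ and $\hat{\mathcal R}$ agree again up to gradient terms. At intermediate times they cannot be interchanged.

## 4 Summary and conclusions

We have extended the comparison of comoving curvature perturbations in $F(\phi)R$ gravity from linear theory to the full field equations. In the Jordan frame the effective fluid acquires vorticity at second order, Eq. (18), so slices of zero momentum need not exist. Slices on which the scalar part of the momentum vanishes replace them, and on these the two perturbations are related exactly by Eq. (24).

The frame dependence is governed by the inhomogeneity of the inflaton velocity on uniform-field slices. It vanishes precisely when that velocity is uniform. When the inhomogeneity is small, the difference is $\omega\,\delta\ln\Pi$ with the error bound (28), for curvature perturbations of any amplitude. This yields the non-linear invariance of $\mathcal R$ on large scales in attractor models, together with its first correction, Eq. (33). In non-attractor phases the invariance can fail at order one for arbitrarily weak coupling, as described by Eqs. (37) and (39).

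Our analysis concerns a single field with timelike gradient, and it excludes the points $W=0$, where even the linear comoving slicing is singular. The exact relation and the invariance criterion apply to any comoving slice. We have proved the existence of such slices under the bounds stated in Secs. 3.3 and 3.6, and we do not claim it for arbitrary solutions.
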